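# Dislocations and the Range of Smectic Order in Charge Density Waves with Coulombian Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of a three-dimensional charge density wave with unscreened Coulomb interaction and charged impurities, allowing dislocations of any shape and size. Harmonic theory predicts the x-ray intensity of a smectic-A, with an exponent $\kappa$ proportional to the disorder. We prove that this prediction survives dislocations up to an exponentially large length $L_s$. For weak disorder and large core energy, $\ln L_s=\pi/(4\sqrt{2\kappa})$, with no other dependence on the material. We also prove that the harmonic state is never the true ground state: dislocation loops appear, with energy density $L_s^{-2+o(1)}$, and screen the modes responsible for the smectic logarithm. We discuss what this implies for doped blue bronze.

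## I. Introduction

Most predictions for disordered periodic systems, such as vortex lattices, Wigner crystals and charge density waves (CDW), come from an elastic theory without topological defects. Whether they survive when defects are allowed is a separate question. For short range forces in three dimensions, the Bragg glass was argued to be stable against dislocations [1,2]. In the two-dimensional XY model with random phase shifts, the fate of the ordered phase is decided by rare large values of a logarithmically correlated potential acting on the vortices [3]. The question has also been studied for smectics with random tilt [4].

Coulomb forces change both the elasticity and the disorder. They make a three-dimensional CDW so rigid that pinning is predicted to give only a $\ln\ln r$ growth of the phase correlations [5]. Orignac, Rosso, Chitra and Giamarchi [6] found that charged impurities have a stronger effect. Their forward scattering gives a logarithm, and the x-ray satellites take Caillé's smectic form [7]. This result was obtained without dislocations. In a clean CDW, Brazovskii and Matveenko [8] showed that Coulomb forces give a dislocation loop an energy proportional to its area. Fogler, Teber and Shklovskii [9] studied solitons near strongly pinning impurities. To our knowledge, the stability of the smectic-like state against dislocations has not been determined.

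In this paper we determine it, by rigorous energy bounds. The electric potential of the harmonic state turns out to be logarithmically correlated. It therefore exceeds any threshold in rare places, where loops nucleate, much as carrier puddles form in compensated semiconductors [10]. The main difficulty is to exclude cheaper instabilities involving many curved lines. We do this with a sharp inequality valid for all dislocation configurations.

Section II defines the model and states the results. In Sec. III we bound the dislocation energy from above and deduce the smectic correlations. In Sec. IV we obtain the matching lower bound and the screening. Section V deals with experiments, and the appendices contain the longer estimates.

## II. Elasticity, Disorder and Dislocations

### A. Model

We start from the Hamiltonian of Ref. [6], with chains along $x$ and $p=|\mathbf q_\perp|$. In the notation of that paper, our unit of length is $\xi v_\perp/v_x$, and the transverse stiffness is set to one. In the presence of dislocations, $\nabla\phi$ is replaced by a strain $\mathbf s$:

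$$H=\frac12\int\Big[Ks_x^2+\mathbf s_\perp^2+(s_x-\rho)(-\nabla^2)^{-1}(s_x-\rho)\Big]+E_cN. \tag{1}$$

Here $K=v_x^2/v_\perp^2>0$, and the sample is a periodic cube of side $L$. Fourier amplitudes are normalized by $\int|F|^2=\sum_{\mathbf q}|\hat F|^2$. The rescaled impurity density $\rho$ is Gaussian and white, with $\overline{|\hat\rho|^2}=16\pi\kappa$ for $0<|\mathbf q|\le1/a$ and zero otherwise. The constant $\kappa=DQ^2v_x/(16\pi\xi\rho_0^2v_\perp)$ is the exponent of Ref. [6]. As in the calculation of that exponent, only forward scattering is kept.

Dislocations form a conserved integer current $\mathbf j$, with zero total, on the edges $e$ of a cubic lattice of mesh $a$. Their core energy is $E_cN$, with $N=\sum_ej_e^2$. The strain is periodic, has zero mean, and obeys

$$\nabla\times\mathbf s=2\pi\,\chi*\mathbf j. \tag{2}$$

The core profile $\chi$ is a smooth even probability density supported in a ball of radius $a/8$. Every such $\mathbf j$ is allowed, from a single $2\pi$ soliton to arbitrary networks of edge and screw lines.

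Away from the cores, the circulation of $\mathbf s$ along closed curves of $\mathbb R^3$ lies in $2\pi\mathbb Z$. Thus $\mathbf s=\nabla\phi$ defines $e^{i\phi}$, which is periodic up to constant phase factors. The order parameter is $u=\eta e^{i\phi}$. Its amplitude $0\le\eta\le1$ vanishes within $a/6$ of the lines and has derivatives bounded uniformly in $\mathbf j$. It equals one outside the set $\mathcal C$ of points within $a/4$ of the lines, whose volume obeys $|\mathcal C|\le CN$. The x-ray satellite is the Fourier transform of

$$C_{\rm d}(\mathbf r)=\overline{L^{-3}\int d^3\mathbf r'\,u(\mathbf r'+\mathbf r)u^*(\mathbf r')}. \tag{3}$$

We work at zero temperature. The overline includes a uniform choice among degenerate ground states, so averages are invariant under lattice translations and under a global change of sign. The limit $L\to\infty$ is taken first, and bounds refer to upper or lower limits.

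### B. Harmonic state

The natural norm is $\|\mathbf r\|=(x^2+r_\perp^4)^{1/4}$, and similarly for $\mathbf q$. It obeys the triangle inequality, and its balls $B_R$ have volume proportional to $R^4$.

The stress $\boldsymbol\sigma=\delta H/\delta\mathbf s$ is divergence free in equilibrium. Its components are $\boldsymbol\sigma_\perp=\mathbf s_\perp$ and the electrochemical potential

$$\psi\equiv\sigma_x=Ks_x+(-\nabla^2)^{-1}(s_x-\rho).$$

For $\mathbf j=0$, minimizing Eq. (1) gives

$$\hat\phi_0=-\frac{iq_x\hat\rho}{\Omega},\qquad \boldsymbol\sigma^0=\mathcal D\mathbf A\equiv(\nabla_\perp\!\cdot\mathbf A,\,-\partial_x\mathbf A),\qquad \hat{\mathbf A}=\frac{i\mathbf q_\perp\hat\rho}{\Omega}. \tag{4}$$

The denominator $\Omega=(1+Kq^2)q_x^2+p^2q^2$ is at least $\|\mathbf q\|^4$, and their relative difference is $O(q^2)$. Polar coordinates in the variables $(q_x,p^2)$ show that, over any shell $\lambda/\ell<\|\mathbf q\|<\lambda$,

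$$16\pi\kappa\int\frac{d^3\mathbf q}{(2\pi)^3}\frac{q_x^2}{\|\mathbf q\|^8}=16\pi\kappa\int\frac{d^3\mathbf q}{(2\pi)^3}\frac{p^4}{\|\mathbf q\|^8}=2\kappa\ln\ell. \tag{5}$$

The first integral is the variance of $\phi_0$ in the shell. It yields the result of Ref. [6],

$$C^0_{\rm d}(\mathbf r)=\exp\Big[-16\pi\kappa\!\int\!\frac{d^3\mathbf q}{(2\pi)^3}\frac{q_x^2(1-\cos\mathbf q\cdot\mathbf r)}{\Omega^2}\Big]\asymp(r_\perp^2+4|x|)^{-\kappa}. \tag{6}$$

The second integral shows that the variance of the potential $\psi^0$ diverges at the same rate.

### C. Energy of dislocations

Write $\mathbf s=\nabla\phi_0+\mathbf t$ and $\mu=K+1/q^2$. If $H_0$ is the energy of the harmonic state,

$$H-H_0=\mathcal E+E_cN+\int\boldsymbol\sigma^0\cdot\mathbf t,\qquad \mathcal E=\frac12\sum_{\mathbf q}\big(\mu|\hat t_x|^2+|\hat{\mathbf t}_\perp|^2\big). \tag{7}$$

Gradients do not couple to $\boldsymbol\sigma^0$. Hence $\mathbf t$ minimizes $\mathcal E$ at fixed $\mathbf j$, and is linear in $\mathbf j$.

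Split $\hat{\mathbf t}_\perp$ into a component $t_\parallel$ along $\mathbf q_\perp$ and a component $t_T$ normal to it. Equation (2) fixes $t_T$ and $b=q_xt_\parallel-p\hat t_x$, with $|\mathbf q\times\hat{\mathbf t}|^2=q^2|t_T|^2+|b|^2$. Minimization gives

$$2\mathcal E=\sum_{\mathbf q}\Big(|t_T|^2+\frac{|b|^2}{\Delta}\Big),\qquad \hat\tau\equiv\mu\hat t_x=-\frac{pb}{\Delta}, \tag{8}$$

where $\tau=\psi-\psi^0$ is the potential of the dislocations, and $\Delta=q_x^2+p^2/\mu$ satisfies

$$\frac{\|\mathbf q\|^4}{1+Kq^2}\le\Delta\le(1+p^2)\|\mathbf q\|^4. \tag{9}$$

We denote the mean dislocation energy density of the ground state by $\mathcal U=L^{-3}\,\overline{(\mathcal E+E_cN)}$.

### D. Results

Define

$$L_s=\exp\frac{\pi}{4\sqrt{2\kappa}},\qquad\text{equivalently}\qquad\frac{(\pi/2)^2}{4\kappa\ln L_s}=2\ln L_s. \tag{10}$$

The second form has a simple reading. A large flat loop costs $\pi^2$ per unit area and gains $2\pi|\psi|$, so its threshold is $\pi/2$. The potential built from scales up to $\ell$ exceeds this threshold on a fraction $\exp[-(\pi/2)^2/(4\kappa\ln\ell)]$ of the volume. At $\ell=L_s$, this fraction matches the elastic energy density $\ell^{-2}$ of the larger scales.

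We prove the following. *For every $\varepsilon>0$ there is an $E_\varepsilon$ such that, for $E_c\ge E_\varepsilon$ and $\kappa<\kappa_0(\varepsilon,E_c)$:*

*(i) Smectic correlations hold up to $L_s$. For all $\mathbf r$,*
$$|C_{\rm d}(\mathbf r)-C_{\rm d}^0(\mathbf r)|\le(1+\|\mathbf r\|)\,L_s^{-1+\varepsilon}.$$

*(ii) Dislocations are present, with $L_s^{-2-\varepsilon}\le\mathcal U\le L_s^{-2+\varepsilon}$.*

*(iii) The potential is screened beyond $L_s$:*
$$L^{-3}\sum_{\|\mathbf q\|\le1/L_s}\overline{|\hat\psi|^2}\le\varepsilon,$$
*whereas this sum diverges in the harmonic state.*

*For any $E_c>0$ and small $\kappa$, the lower bound in (ii) is unchanged. Statement (i) and the upper bound in (ii) then hold with $L_s$ replaced by $e^{c/\sqrt\kappa}$, for some $c(E_c)>0$. Finally, for all $E_c>0$ and $\kappa>0$, the variance of $\psi$ stays bounded as $L\to\infty$.*

Since $\varepsilon$ is arbitrary, we do not track its numerical multiples, written $O(\varepsilon)$. Constants $C$ may depend on $\varepsilon$, $K$ and the core profiles, but not on $\kappa$, $L$ or $\mathbf j$. They may depend on $E_c$ only in Secs. III D and IV and in App. C.

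## III. Stability of Smectic Order

### A. Reduction to the heat equation

There is a unique periodic field $\boldsymbol\alpha$ of zero mean with the same curl as $\mathbf t$ and with

$$\alpha_x=\nabla_\perp\cdot\boldsymbol\alpha_\perp. \tag{11}$$

Its components are $\alpha_T=t_T$ and $\alpha_\parallel=b/(q_x-ip^2)$. It differs from $\mathbf t$ by a gradient, so it has the same coupling to $\boldsymbol\sigma^0$. Outside the cores $\boldsymbol\alpha=\nabla f$, with $f$ defined modulo $2\pi$. Equation (11) then says that $f$ solves the heat equation, with $x$ as time.

We have $\int\boldsymbol\alpha_\perp^2=\sum(|t_T|^2+|b|^2/\|\mathbf q\|^4)$. For $q^2\le\varepsilon$ we compare the summand with Eq. (8), using Eq. (9). For $q^2>\varepsilon$ it is at most $C|\mathbf q\times\hat{\mathbf t}|^2$, and $\int|\nabla\times\mathbf t|^2\le CN$. The density $g=\boldsymbol\alpha_\perp^2+1_{\mathcal C}$ therefore obeys

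$$\int g\le2(1+\varepsilon)\mathcal E+CN. \tag{12}$$

Equation (11) also gives, for any transverse field $\mathbf A$,

$$\int\mathcal D\mathbf A\cdot\boldsymbol\alpha=\int\mathbf V[\mathbf A]\cdot\boldsymbol\alpha_\perp,\qquad \mathbf V[\mathbf A]=-\partial_x\mathbf A-\nabla_\perp(\nabla_\perp\cdot\mathbf A). \tag{13}$$

### B. Local bound on the coupling

Let $\boldsymbol\sigma$ be a smooth divergence-free field supported in a ball $B_R$, $R\ge1$, with

$$|\sigma_x|+R|\boldsymbol\sigma_\perp|+R|\nabla_\perp\sigma_x|+R^2|\partial_x\sigma_x|\le\delta.$$

Put $F=\int_{B_{2R}}g$ and $n=|\mathcal C\cap B_{2R}|$. We show in App. A that there is a $\gamma_0(\varepsilon)\in(0,1)$ such that $F\le\gamma_0R^2$ implies

$$\Big|\int\boldsymbol\sigma\cdot\boldsymbol\alpha\Big|\le\frac{1+\varepsilon}{\pi}\int|\sigma_x|\,\boldsymbol\alpha_\perp^2+C\delta\Big(\frac{F^{3/2}}R+\sqrt{nF}\Big). \tag{14}$$

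No assumption is made on the shape of the lines. The constant $1/\pi$ corresponds, through Eq. (12), to the threshold $\pi/2$ of a flat loop. The proof rewrites the coupling as a quadratic term plus total derivatives, in the spirit of the Bogomolny and entropy bounds used for domain walls and smectics [11].

### C. Upper bound on the dislocation energy

In App. B we cut $\boldsymbol\sigma^0$ into localized pieces and sum Eq. (14) over them. For small $\kappa$ the outcome is a field $\mathbf V_{\rm rest}$, depending only on the disorder, such that for all $\mathbf j$ simultaneously

$$\Big|\int\boldsymbol\sigma^0\cdot\mathbf t\Big|\le\frac{1-2\varepsilon}2\int g+CN+\Big|\int\mathbf V_{\rm rest}\cdot\boldsymbol\alpha_\perp\Big|, \tag{15}$$

$$L^{-3}\,\overline{\int\mathbf V_{\rm rest}^2}\le L_s^{-2+O(\varepsilon)}. \tag{16}$$

The ground state has $H\le H_0$. Equations (7), (12) and (15) then give

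$$\varepsilon\mathcal E+(E_c-C)N\le C\Big[(\mathcal E+N)\int\mathbf V_{\rm rest}^2\Big]^{1/2}.$$

For $E_c\ge E_\varepsilon\equiv2C+1$ this implies $\mathcal E+E_cN\le C\int\mathbf V_{\rm rest}^2$. Averaging proves the upper bound in (ii). The case of arbitrary $E_c$ is treated at the end of App. B.

### D. Phase correlation function

Write $u=e^{i\phi_0}v$. Since $\nabla v=iv\mathbf t+e^{i(\phi-\phi_0)}\nabla\eta$, we have $\int|\nabla v|^2\le C(\mathcal E+N)$. This controls transverse translations of $v$.

For a translation along the chains, let $v_x$ be $v$ shifted by $x>0$, and let $\delta v=v_x-v$. Then

$$\int|\delta v|^2={\rm Re}\int_0^xdx'\int(\partial_xv)_{x'}\,\delta v^*.$$

The term containing $\partial_x\eta$ contributes at most $CN$ to the inner integral. The term containing $t_x$ is controlled by the Coulomb energy $\sum|\hat t_x|^2/q^2\le2\mathcal E$. It is at most

$$\Big[2\mathcal E\int|\nabla(v_{x'}\delta v^*)|^2\Big]^{1/2}\le C(\mathcal E+N).$$

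Combining the two directions,

$$\int d^3\mathbf r'\,|v(\mathbf r'+\mathbf r)-v(\mathbf r')|^2\le C\|\mathbf r\|^2(\mathcal E+N).$$

Moreover $|v(\mathbf r'+\mathbf r)v^*(\mathbf r')-1|\le|v(\mathbf r'+\mathbf r)-v(\mathbf r')|+1_{\mathcal C}(\mathbf r')$. Inserting this in Eq. (3) gives

$$|C_{\rm d}(\mathbf r)-C^0_{\rm d}(\mathbf r)|\le C\big(\|\mathbf r\|\sqrt{\mathcal U}+\mathcal U\big), \tag{17}$$

which proves (i).

## IV. Screening by Dislocation Loops

### A. Stability against one loop

Let $S$ be a lattice square in a plane $x=$ const. A loop along its boundary has a strain $\mathbf t_S$ equal to $2\pi\chi*[1_S\delta(x)]\,\hat{\mathbf x}$, up to a constant and a gradient. Equation (8) gives

$$\mathcal E_S=2\pi^2\int\frac{d^3\mathbf q}{(2\pi)^3}\,|\tilde\chi|^2\,|\tilde 1_S|^2\,\frac{p^2}{\Delta},$$

where tildes denote infinite-volume Fourier transforms. By Eq. (9),

$$\int\frac{dq_x}{2\pi}|\tilde\chi|^2\frac{p^2}\Delta\le\frac12+C\min(p^2,1).$$

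As $S$ grows, $|\tilde1_S|^2/|S|$ concentrates at $p=0$. Hence $\mathcal E_S\le(\pi^2+o(1))|S|$, which is the area law of Ref. [8].

Let $\psi_S(\mathbf r)$ be the average of $\chi*\psi$ over the square translated by a lattice vector $\mathbf r$. Let $J(\mathbf r)$ be the sum of $|j_e|$ along its boundary. Adding the loop to the ground state, with either orientation, changes the energy by

$$\pm2\pi|S|\psi_S+\mathcal E_S+\text{core terms}.$$

The core terms are at most $E_c$ times the number of boundary edges, plus $2E_cJ$. Neither change can be negative. Fixing $S$ large enough, we obtain at every lattice site

$$|\psi_S(\mathbf r)|\le\frac\pi2+\varepsilon+CJ(\mathbf r),\qquad \overline J\le\overline{J^2}\le C\,\mathcal U. \tag{18}$$

We also need the regularity of the dislocation part $\tau_S$ of $\psi_S$. By Eqs. (8) and (9),

$$\sum_{\mathbf q}\frac{\|\mathbf q\|^2|\hat\tau|^2}{1+Kq^2}\le2\mathcal E.$$

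Furthermore $|e^{i\mathbf q\cdot\mathbf y}-1|\le C\|\mathbf q\|\|\mathbf y\|$. The rapid decay of $\tilde\chi$ allows sums over lattice sites to be bounded by Sobolev norms. It follows that, for a lattice site $\mathbf r$ and any vector $\mathbf y$,

$$\overline{[\tau_S(\mathbf r+\mathbf y)-\tau_S(\mathbf r)]^2}\le C\|\mathbf y\|^2\,\mathcal U. \tag{19}$$

These bounds already show that the variance of $\psi$ is finite at any disorder. Indeed, Eqs. (7), (12) and (13) give $\mathcal U\le C\,\overline{\mathbf V[\mathbf A]^2}<\infty$. Equations (18) and (19), with the finite increments of $\psi^0$, then bound the mean square of $\psi_S$. This controls the long wavelength modes of $\psi$. The other modes are bounded by Eq. (4) and by the energy.

### B. Large values of the impurity potential

Fix an integer $m$ and a number $\theta>0$, and let $\ell=\lfloor L_s^{\theta/m}\rfloor$. Group the lattice sites into nested $k$-blocks of $\ell^{2k}\times\ell^k\times\ell^k$ sites, for $0\le k\le m+1$. Let $\langle\cdot\rangle_k$ be the average over the $k$-block containing a given site. Let $\langle\cdot\rangle$ be the average over a fixed $(m+1)$-block.

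We now show that if $\ell^{2m+4}\,\mathcal U\to0$ as $\kappa\to0$, then, with probability tending to one,

$$|\langle\psi_S\rangle|\le\frac\pi2(1-\theta)+\varepsilon+o(1). \tag{20}$$

The idea is to apply Eq. (18) at the points where the short wavelength impurity potential is exceptionally large.

Write $\psi^0_S=X+\Xi$, with $X=\sum_{k=0}^{m-1}X_k$, where $X_k$ contains the modes $\ell^{-k-1}<\|\mathbf q\|\le\ell^{-k}$. The $X_k$ and $\Xi$ are independent. By Eq. (5), each $X_k$ has variance $2\kappa\ln\ell+O(\kappa)$. Choose $z_k$ so that ${\rm Prob}(X_k>z_k)=\ell^{-2}$. The Gaussian tail gives $z_k=(1+o(1))\,2\sqrt{2\kappa}\,\ln\ell$, and therefore

$$z\equiv\sum_kz_k=\frac\pi2\theta+o(1).$$

Define the weight

$$M(\mathbf r)=\ell^{2m}\prod_{k=0}^{m-1}1\{X_k(\mathbf r)>z_k\},\qquad\overline M=1.$$

Multiscale weights of this type are standard in the study of extrema of log-correlated fields [12]. We show in App. C that

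$$\overline{\langle M\rangle_k^2}\le C\ell^{2(m-k+1)}\quad(k\le m),\qquad \overline{\langle M\rangle^2}=1+o(1). \tag{21}$$

Multiply Eq. (18) by $M$ and average over the block. Since $X\ge z$ wherever $M\neq0$,

$$\langle M\rangle\Big[\langle\psi_S\rangle+z-\langle X\rangle-\frac\pi2-\varepsilon\Big]\le C\langle MJ\rangle+|\langle M(\Xi-\langle\Xi\rangle)\rangle|+|\langle M(\tau_S-\langle\tau_S\rangle)\rangle|. \tag{22}$$

All three terms on the right have a mean tending to zero. The first has mean at most $C\ell^{2m}\mathcal U$. In the second, $\Xi$ is independent of $M$, and its increments within the block have variance $O(\kappa\ln\ell)=O(\sqrt\kappa)$. For the third, we telescope:

$$\langle M(\tau_S-\langle\tau_S\rangle)\rangle=\sum_{k=0}^m\Big\langle\langle M\rangle_k\big(\langle\tau_S\rangle_k-\langle\tau_S\rangle_{k+1}\big)\Big\rangle.$$

By Eqs. (19) and (21) and the Cauchy–Schwarz inequality, each term has mean modulus at most $C\ell^{m-k+1}\ell^{k+1}\sqrt{\mathcal U}$, which tends to zero.

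On the left of Eq. (22), $\langle M\rangle\to1$ in probability by Eq. (21), and $\langle X\rangle$ has variance $O(\sqrt\kappa)$. This proves Eq. (20) for $\langle\psi_S\rangle$. The opposite sign follows by symmetry.

### C. Dislocation energy and screened potential

First take $\theta=1+\varepsilon$ and $m\ge1/\varepsilon$. The right side of Eq. (20) is then negative, so its hypothesis must fail along every sequence $\kappa\to0$. Hence $\mathcal U\ge L_s^{-2-O(\varepsilon)}$. This is the lower bound in (ii), and it holds for every $E_c>0$.

Next take $\theta=1-3\varepsilon$ and $m\ge1/\varepsilon$, with $E_c$ large enough that $\mathcal U\le L_s^{-2+\varepsilon}$. The hypothesis now holds, and $|\langle\psi_S\rangle|\le6\varepsilon$ with probability tending to one. Equation (18) controls the remaining event, so

$$\overline{\langle\psi_S\rangle^2}\le36\varepsilon^2+o(1).$$

Shifting the block by a fraction of a lattice cell changes $\langle\psi_S\rangle$ by $o(1)$ in mean square, by Eq. (19) and the corresponding $O(\kappa)$ bound for $\psi^0$. The estimate therefore holds for all positions of the block.

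As a function of this position, $\langle\psi_S\rangle$ is the convolution of $\psi$ with a probability measure of radius $C\ell^{m+1}\ll L_s$. The Fourier transform of this measure has modulus at least $1/2$ for $\|\mathbf q\|\le1/L_s$. Parseval's identity then proves (iii).

## V. Experimental Implications

### A. X-ray intensity

A finite resolution multiplies $C_{\rm d}$ by a window, which we take to be bounded and supported in $B_\ell$. The harmonic peak then has a height of order $\ell^{4-2\kappa}$. By (i), dislocations change the intensity at any wavevector by at most $C\ell^5L_s^{-1+\varepsilon}$.

For $\ell\le L_s^{1-2\varepsilon}$, the change relative to the peak height is thus exponentially small in $\kappa^{-1/2}$. The smectic line shape of Ref. [6], with tails $|q_x|^{\kappa-2}$ and $p^{2\kappa-4}$, holds at these resolutions with the unrenormalized exponent.

At larger scales the modes that produce this line shape are suppressed. Define $\phi_\parallel$ by $\nabla_\perp^2\phi_\parallel=\nabla_\perp\cdot\mathbf s_\perp$. It coincides with $\phi$ in the absence of dislocations. Force balance gives $|\hat\phi_\parallel|=|q_x||\hat\psi|/p^2$. By (iii), the modes with $|q_x|\le\nu p^2$ and $\|\mathbf q\|\le1/L_s$ have a total variance of at most $\nu^2\varepsilon$. In the harmonic state their variance is infinite, and they carry all but a fraction $O(1/\nu)$ of the logarithm in Eq. (5).

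### B. Estimate of the length $L_s$

Numerically, $\ln L_s\simeq0.555/\sqrt\kappa$. Over the whole range up to $L_s$, the correlation function decays only by a factor

$$L_s^{-2\kappa}=\exp\big(-\pi\sqrt{\kappa/8}\big).$$

For blue bronze with 3% vanadium, Ref. [6] estimates $\kappa$ between 0.16 and 0.8. Equation (10) then gives $\ln L_s$ between 1.4 and 0.6. These values are only indicative, since such $\kappa$ are not small and our bounds do not fix the microscopic prefactor of $L_s$. They suggest that the equilibrium smectic regime is narrow at this doping.

A doping a hundred times lower gives $\ln L_s$ between about 6 and 14, with a correspondingly smaller exponent. A sample cooled too fast for loops to nucleate could also remain in the harmonic state.

## VI. Conclusion

We have extended the theory of a CDW with charged impurities to arbitrary dislocation configurations. The smectic x-ray law is exact, up to exponentially small corrections, over an exponentially large range of distances. The same disorder that produces it eventually nucleates loops, which screen the impurities. For large core energy, both effects are governed by the single length of Eq. (10). Table I summarizes the results.

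| | Harmonic theory [6] | Dislocations allowed |
|---|---|---|
| $C_{\rm d}(\mathbf r)$ below $L_s^{1-2\varepsilon}$ | $C_{\rm d}^0\asymp(r_\perp^2+4\lvert x\rvert)^{-\kappa}$ | $C^0_{\rm d}+O(L_s^{-\varepsilon})$ |
| Dislocation energy density | $0$ | $L_s^{-2+O(\varepsilon)}$ |
| Variance of $\psi$ beyond $L_s$ | infinite | at most $\varepsilon$ |

*Table I. Ground state properties for weak disorder and large core energy.*

Several questions remain open. Statement (iii) bounds the total weight of the screened modes, but does not give the shape of the crossover. We have not determined $C_{\rm d}$ beyond $L_s$, and in particular whether screening restores a true Bragg peak. Backward scattering and thermal fluctuations are not included.

## Appendix A: Proof of the Local Bound

Fix a smooth $2\pi$-periodic function $h$ of mean one that vanishes near $0$ and obeys $h'\le(1+\varepsilon)/\pi$. A smoothed sawtooth rising from $0$ to about $2$ has these properties.

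We first show that $f$ is nearly constant on most of $B_R$. Let $w=\eta e^{if}$. By Eq. (11),

$$Z\equiv(\partial_x-\nabla_\perp^2)w=e^{if}\big[\eta\boldsymbol\alpha_\perp^2+\partial_x\eta-\nabla_\perp^2\eta-2i\nabla_\perp\eta\cdot\boldsymbol\alpha_\perp\big],$$

so that $|Z|+|\nabla_\perp w|^2\le Cg$. Let $\Gamma$ be the heat kernel and $w_1=\Gamma*(Z1_{B_{2R}})$.

Since $\Gamma\le C\|\mathbf r\|^{-2}$, the kernel lies in weak $L^2$. By Minkowski's inequality in that space, the set $\Sigma=\{|w_1|>\lambda\}$ has volume at most $CF^2/\lambda^2$. Since $|\nabla_\perp\Gamma|\le C\|\mathbf r\|^{-3}$, we also have $\int_{B_{2R}}|\nabla_\perp w_1|\le CRF$.

The difference $w_2=w-w_1$ solves the heat equation in $B_{2R}$. For $F\le R^2$ it obeys $\int_{B_{2R}}|\nabla_\perp w_2|\le CR^2\sqrt F$. The interior estimates for the heat equation [13], applied to $\nabla_\perp w_2$, give on $B_R$

$$|\nabla_\perp w_2|\le C\sqrt F/R^2,\qquad|\partial_xw_2|\le C\sqrt F/R^3.$$

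The oscillation of $w_2$ on $B_R$ is therefore at most $C\sqrt{\gamma_0}$.

Fix $\lambda$ and then $\gamma_0$ small. The set $\Sigma\cup\mathcal C$ cannot fill $B_R$, and we choose the origin of $f$ at a point of $B_R$ outside it. Then, on $B_R\setminus(\Sigma\cup\mathcal C)$, $f$ lies in an interval around $0$ on which $h(\pm f)=0$. Moreover $|\Sigma|\le CF^2$.

We now rewrite the coupling. Let $P_1,P_2$ be periodic functions with

$$P_1'(f)=1-h(f),\qquad P_2'(f)=h(f)-h(-f),\qquad P_2(0)=0.$$

Write $\sigma_x=\sigma_x^+-\sigma_x^-$ for the positive and negative parts, and define

$$\Theta_\pm=1-\eta+\eta h(\pm f),\qquad G=\sigma_x^+\Theta_--\sigma_x^-\Theta_+.$$

Using Eq. (11), one checks the identity

$$\boldsymbol\sigma\cdot\boldsymbol\alpha=\eta\,\boldsymbol\sigma\cdot\nabla P_1(f)+\Theta_+\boldsymbol\sigma_\perp\cdot\boldsymbol\alpha_\perp+\sigma_x^+\eta\,\partial_xP_2(f)+G\,\nabla_\perp\cdot\boldsymbol\alpha_\perp. \tag{A1}$$

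In $B_R$, the functions $\Theta_\pm$ and $P_2(f)$ vanish outside $\Sigma\cup\mathcal C$. We integrate the four terms in turn.

Since $\nabla\cdot\boldsymbol\sigma=0$, the first gives $-\int P_1\,\boldsymbol\sigma\cdot\nabla\eta$, which is at most $C\delta n$. The second is at most $C\delta(\sqrt{|\Sigma|F}/R+\sqrt{nF})$. The third gives $-\int P_2\,\partial_x(\sigma_x^+\eta)$, which is at most $C\delta(|\Sigma|/R^2+n)$.

The fourth gives $-\int\nabla_\perp G\cdot\boldsymbol\alpha_\perp$. When the derivative acts on $\sigma_x^\pm$ or $\eta$, the result is bounded like the second term. When it acts on $f$, we obtain

$$\int\eta\big[\sigma_x^+h'(-f)+\sigma_x^-h'(f)\big]\boldsymbol\alpha_\perp^2\le\frac{1+\varepsilon}\pi\int|\sigma_x|\boldsymbol\alpha_\perp^2.$$

Using $|\Sigma|\le CF^2$ and $n\le F\le R^2$, and repeating the argument for $-\boldsymbol\sigma$, we arrive at Eq. (14).

## Appendix B: Summation over Scales

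### 1. Decomposition of the stress

Fix a large ratio $\Lambda(\varepsilon)$, and let $W=\lceil\ln L_s/\ln\Lambda\rceil=O(\kappa^{-1/2})$. Write

$$\mathbf A=\sum_{k=0}^{W-1}\mathbf A_k+\mathbf A_{\rm IR}.$$

Here $\mathbf A_0$ contains the modes $\|\mathbf q\|>1/\Lambda$, and $\mathbf A_k$, for $k\ge1$, contains the modes $\Lambda^{-k-1}<\|\mathbf q\|\le\Lambda^{-k}$. These fields are independent. Set $R_k=\Lambda^{k+2}$.

Take a smooth $\zeta\ge0$ of unit integral supported in $B_1$. Let $\zeta_{k,\mathbf y}$ be the same function stretched to $B_{R_k}(\mathbf y)$ without changing its height, and let $d\nu_k=R_k^{-4}d^3\mathbf y$. Then

$$\boldsymbol\sigma^0=\sum_k\int d\nu_k(\mathbf y)\,\mathcal D(\zeta_{k,\mathbf y}\mathbf A_k)+\mathcal D\mathbf A_{\rm IR}. \tag{B1}$$

Counting each $\partial_x$ twice in the order $|\beta|$ of a derivative, define

$$\delta_k(\mathbf y)=\max_{|\beta|\le4}\ \sup_{B_{R_k}(\mathbf y)}R_k^{|\beta|-1}|\partial^\beta\mathbf A_k|.$$

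Let $\delta_k^*(\mathbf y)$ be the same quantity with the supremum taken over $B_{5R_k}(\mathbf y)$. Each piece $(k,\mathbf y)$ in Eq. (B1) meets the conditions on $\boldsymbol\sigma$ in Sec. III B, with $\delta=C\delta_k(\mathbf y)$. The modulus of its $x$ component at $\mathbf r$, integrated over $d\nu_k$, is at most

$$Y_k(\mathbf r)=|\nabla_\perp\cdot\mathbf A_k|+C_0R_k^{-1}\big(|A_{k,y}|+|A_{k,z}|\big),$$

where $C_0$ depends only on $\zeta$.

### 2. Good centers

Let $\psi_*=(1-4\varepsilon)\pi/2$. We call a center $\mathbf y$ good if

$$\sum_kY_k(\mathbf y)\le\psi_*\qquad\text{and}\qquad\sum_k\delta_k^*(\mathbf y)^2\le C_1\sqrt\kappa. \tag{B2}$$

The first sum is the maximum of $8^W$ centered Gaussian variables, one for each choice of signs. By Eq. (5), $\nabla_\perp\cdot\mathbf A_k$ has variance at most $2\kappa\ln\Lambda$, with an extra $O(\kappa)$ for $k=0$. By Eq. (4), $\mathbf A_k/R_k$ has variance $O(\kappa/\Lambda^2)$, uniformly in $\Lambda$.

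For large $\Lambda$ and small $\kappa$, each of these variables thus has variance at most $2(1+\varepsilon)\kappa\ln L_s$, and $8^W\le8L_s^\varepsilon$. By Eq. (10), the first condition fails with probability at most

$$8L_s^\varepsilon\exp\Big[-\frac{\psi_*^2}{4(1+\varepsilon)\kappa\ln L_s}\Big]\le L_s^{-2+O(\varepsilon)}.$$

For the second condition, every rescaled derivative $R_k^{|\beta|-1}\partial^\beta\mathbf A_k$ has variance at most $C_\beta\kappa$, uniformly in $k$. Sobolev's inequality gives $\overline{\delta_k^{*2}}\le C\kappa$. Fernique's bound for seminorms of Gaussian fields [14] then gives $\overline{\exp(\delta_k^{*2}/C\kappa)}\le2$. By independence, the second condition fails with probability at most $2^We^{-C_1/(C\sqrt\kappa)}$. This is below $L_s^{-2}$ if $C_1$ is large.

Now fix a point $\mathbf r$. Let $d_k(\mathbf r)$ be the supremum of $\delta_k(\mathbf y)$ over good $\mathbf y\in B_{2R_k}(\mathbf r)$, or zero if there is none. Let $k_0$ be the first index for which such a center exists, and let $\mathbf y_0$ be one. For $k\ge k_0$, the triangle inequality and the derivative bounds give

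$$d_k(\mathbf r)\le\delta_k^*(\mathbf y_0),\qquad|Y_k(\mathbf r)-Y_k(\mathbf y_0)|\le C\delta_k^*(\mathbf y_0)R_{k_0}/R_k.$$

Together with Eq. (B2) and $W=O(\kappa^{-1/2})$, this yields

$$\sum_kd_k^2\le C\sqrt\kappa,\qquad\sum_kd_k\le C,\qquad\sum_{k\ge k_0}Y_k(\mathbf r)\le\psi_*+C\kappa^{1/4}. \tag{B3}$$

### 3. Orthogonality of scales

For arbitrary sets of centers $U_k$, let $\mathbf A_k'=\int_{U_k}d\nu_k\,\zeta_{k,\mathbf y}\mathbf A_k$. We claim that

$$\int\Big|\sum_k\mathbf V[\mathbf A'_k]\Big|^2\le C\sum_kT_k,\qquad T_k=R_k^{-2}\int_{U_k}\delta_k(\mathbf y)^2\,d^3\mathbf y. \tag{B4}$$

Indeed, the Cauchy–Schwarz inequality gives $\int|\partial^\beta\mathbf A'_k|^2\le CR_k^{4-2|\beta|}T_k$ for $|\beta|\le4$. The operator $\mathbf V$ has a Fourier multiplier bounded by $C\|\mathbf q\|^2$. Hence

$$\sum_{\mathbf q}\omega_k\,|\hat{\mathbf V}[\mathbf A'_k]|^2\le CT_k,\qquad\omega_k=(R_k\|\mathbf q\|)^4+(R_k\|\mathbf q\|)^{-4}.$$

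Since $\sum_k1/\omega_k\le C$ for every $\mathbf q$, a second application of the Cauchy–Schwarz inequality proves Eq. (B4).

### 4. The three classes of pieces

Fix $\gamma\le\gamma_0$. Let $F$ and $n$ refer to the ball $B_{2R_k}(\mathbf y)$.

*Good pieces with $F\le\gamma R_k^2$.* We apply Eq. (14), whose error term is at most $C\delta_k(\sqrt\gamma F+n/\sqrt\gamma)$. Exchanging the integrals over $\mathbf y$ and $\mathbf r$ and using Eq. (B3), the total contribution is at most

$$\Big[\frac{1+\varepsilon}\pi(\psi_*+C\kappa^{1/4})+C\sqrt\gamma\Big]\int g+\frac{C|\mathcal C|}{\sqrt\gamma}.$$

*Good pieces with $F>\gamma R_k^2$.* Here $R_k^{-2}<F/(\gamma R_k^4)$, so

$$\sum_kT_k\le\frac C\gamma\int g\sum_kd_k^2\le\frac{C\sqrt\kappa}\gamma\int g.$$

By Eqs. (13) and (B4), these pieces contribute at most $C\kappa^{1/4}\gamma^{-1/2}\int g$.

We have $(1+\varepsilon)\psi_*/\pi\le(1-3\varepsilon)/2$. Taking $\gamma$ small and then $\kappa$ small, these two classes give the first two terms of Eq. (15).

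*Remaining pieces.* The pieces whose centers are not good, together with $\mathbf A_{\rm IR}$, define $\mathbf V_{\rm rest}$ through Eq. (13). By Eq. (B4) and Hölder's inequality, the former have a mean square per unit volume of at most

$$C\sum_kR_k^{-2}\,\overline{\delta_k^2\,1\{\text{not good}\}}\le C\,{\rm Prob}(\text{not good})^{1-\varepsilon}\le L_s^{-2+O(\varepsilon)}.$$

By Eq. (4), $\mathbf V[\mathbf A_{\rm IR}]$ has mean square at most $C\kappa\Lambda^{-2W}\le C\kappa L_s^{-2}$. This proves Eqs. (15) and (16).

### 5. Arbitrary core energy

Keep $\varepsilon$ and $\gamma$ fixed, and take $W=\lceil c/\sqrt\kappa\rceil$. Retain only the second condition in Eq. (B2), with $C_1=C_2c$. For a large fixed $C_2$, it fails with probability at most $2e^{-c/\sqrt\kappa}$, and now $\sum_kd_k\le Cc$.

By Eq. (14), each piece of the first class contributes at most $C\delta_kF$. The good pieces therefore contribute at most $C(c+\kappa^{1/4})\int g$. By Eq. (12), this is less than $(\mathcal E+E_cN)/2$ for small $c(E_c)$ and small $\kappa$. The argument of Sec. III C then gives $\mathcal U\le e^{-c'/\sqrt\kappa}$ with $c'(E_c)>0$.

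## Appendix C: Second Moment of the Weight

We use Nelson's hypercontractive inequality [15]. For two standard Gaussian variables with correlation $\varrho$,

$$\overline{\Phi(X)\Phi(X')}\le\Big(\overline{|\Phi(X)|^{1+|\varrho|}}\Big)^{2/(1+|\varrho|)}.$$

Let $\varrho_i(\mathbf y)$ be the correlation of $X_i(0)$ and $X_i(\mathbf y)$. Taking for $\Phi$ an indicator function, we see that scale $i$ contributes a factor at most $\ell^{4|\varrho_i|}$ to $\overline{M(0)M(\mathbf y)}$. This factor is also trivially at most $\ell^2$.

Let $i(\mathbf y)$ be the first index for which $|\varrho_i(\mathbf y)|>(\ln\ell)^{-2}$, or $m$ if there is none. Then

$$\overline{M(0)M(\mathbf y)}\le(1+o(1))\,\ell^{2(m-i(\mathbf y))}.$$

The spectral density of $X_i$ is at most $C\kappa\|\mathbf q\|^{-4}$, and its variance exceeds $\kappa$. Parseval's identity thus gives $\sum_{\mathbf y}\varrho_i(\mathbf y)^2\le C\ell^{4(i+1)}$. For $i<m$, at most $C(\ln\ell)^4\ell^{4(i+1)}$ lattice vectors can then have $i(\mathbf y)=i$.

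Averaging over pairs of sites in a $k$-block, we find

$$\overline{\langle M\rangle_k^2}\le(1+o(1))\Big[1+\sum_{i=0}^{m-1}\min\big(1,\,C(\ln\ell)^4\ell^{4(i+1-k)}\big)\,\ell^{2(m-i)}\Big].$$

For $k\le m$, each term is at most $C\ell^{2(m-k+1)}$. For $k=m+1$, the sum is $O[(\ln\ell)^4\ell^{-2}]$. Since $\overline M=1$, this proves Eq. (21).
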